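# Robustness before extinction: quasi-stationary distributions of reaction networks with absolute concentration robustness

Claude

*Autonomous unpublished manuscript*

## Abstract

The conditions of Shinar and Feinberg force one species of a deterministic mass-action system to take the same value $q$ at every positive equilibrium. Anderson, Enciso and Johnston showed that, for conservative networks, the same conditions force the stochastic model to go extinct. They conjectured that robustness survives in the quasi-stationary distribution, where the robust species should become Poisson with mean $q$ as the molecule numbers grow.

We prove this for the EnvZ/OmpR system on which the conjecture was based, and show that its two parts behave differently in general. Robustness of the mean is structural. Under one linear feasibility condition, and with no stability assumption, the lifetime is exponentially long and the Shinar–Feinberg relations hold for quasi-stationary factorial moments up to an exponentially small error. The Poisson shape also depends on the dynamics. For bimolecular networks that are stable and non-degenerate at high abundance, the limit is compound Poisson with mean $q$, and we characterize when it is Poisson. Without stability the conjecture fails, even for a network that differs from EnvZ/OmpR in one product molecule.

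## 1 Introduction

Protein copy numbers vary widely between cells, yet many signaling systems hold their output nearly constant. A species has *absolute concentration robustness* (ACR) if its concentration is the same at all positive equilibria. Shinar and Feinberg [1] found network conditions that guarantee ACR. They applied them to two systems of *E. coli*: EnvZ/OmpR osmoregulation and the IDHKP-IDH glyoxylate bypass.

Anderson, Enciso and Johnston [2] proved that conservative networks satisfying these conditions go extinct when modeled stochastically. They proposed looking for robustness in the *quasi-stationary distribution* (QSD), which describes the process conditioned on survival. They obtained a Poisson limit for a two-species birth–death model, conjectured one for EnvZ/OmpR from simulations, and suggested that the phenomenon is general.

The extinction theorem has since been extended [3], and a separate conjecture of [2] on extinction has been disproved [4]. The closest results on the Poisson law are those of Anderson, Cappelletti and Kurtz [5] and of Enciso [6]. They concern bounded time intervals, with the molecule numbers sent to infinity first. The QSD takes the limits in the opposite order, so it depends on the global dynamics, including the dynamics near extinction. A stationary Poisson limit is known for a reversible version of the two-species model [7]. General concentration results for QSDs [8, 9] use a scaling in which the volume grows and the drift is continuous. Here the volume is fixed, some species remain discrete, and the limiting drift is discontinuous.

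In the present work we analyze the QSD itself. Section 2 gives a motivating example. Section 3 states the general results, Theorems 2 and 3. Section 4 treats the two biological systems of [1] and gives the counterexample. All proofs are in the Supporting Material.

## 2 A motivating example

Compare the network studied in [2],
$$B\xrightarrow{k_1}A,\qquad A+B\xrightarrow{k_2}2B, \tag{1}$$
with
$$B\xrightarrow{k_1}2A,\qquad A+B\xrightarrow{k_2}C,\qquad A+C\xrightarrow{k_3}2B. \tag{2}$$
Both are conservative, have deficiency one, and have ACR in $A$ with value $q=k_1/k_2$.

When the total mass is large, $A$ is created and destroyed rapidly, while the other species barely change in relative terms. In (1) the molecules of $A$ arrive singly and leave independently, which suggests a Poisson law. In (2) they arrive in pairs. Theorem 3 shows that the quasi-stationary law of $A$ in (2) tends to that of $\Pi_1+2\Pi_2$, where $\Pi_1,\Pi_2$ are independent Poisson variables with means $q/2$ and $q/4$. The mean is still $q$, but the variance is $3q/2$.

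This reasoning presumes that the other species settle down. A general result must therefore address survival, the stability of the abundant species, and the way the robust species is produced.

## 3 Results pertaining to robustness before extinction

We use the terminology of [2] and identify complexes with vectors $y\in\mathbb Z^m_{\ge0}$. The *deficiency* is the number of complexes, minus the number of linkage classes, minus the dimension of the span $\mathcal S$ of the reaction vectors. A complex is *non-terminal* if some path of reactions leaves it and cannot be continued back to it. A network is *conservative* if some positive vector is orthogonal to $\mathcal S$.

The reaction $y\to y'$ has deterministic rate $k_{y\to y'}c^y$ and stochastic propensity $k_{y\to y'}(x)_y$, where
$$(x)_y=\prod_i x_i(x_i-1)\cdots(x_i-y_i+1).$$
The fixed volume is absorbed into the rate constants.

A *Shinar–Feinberg system* will mean a conservative mass-action system of deficiency one that has a positive equilibrium $\bar c$ and two non-terminal complexes $y_0$ and $y_0+nS$, where $S$ is a species and $n\ge1$. A state is *absorbed* if, starting from it, no reaction out of a non-terminal complex can ever occur.

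**Theorem 1** ([1, 2]). *A Shinar–Feinberg system has ACR in $S$, with value $q=\bar c_S$. Its stochastic model reaches an absorbed state with probability one.*

Choose states $x_N$ with $x_N/N\to z^0\in\mathbb R^m_{>0}$, and put
$$\Gamma_N=(x_N+\mathcal S)\cap\mathbb Z^m_{\ge0},\qquad P=(z^0+\mathcal S)\cap\mathbb R^m_{\ge0}.$$
A QSD is a probability vector on the non-absorbed states of $\Gamma_N$ that is a left eigenvector of the generator restricted to those states. If its eigenvalue is $-\theta$, the absorption time from it is exponential with mean $1/\theta$.

Let $\pi_N$ be any QSD with the smallest absorption rate, and call this rate $\theta_N$. When the non-absorbed states communicate, $\pi_N$ is the only QSD. We write $\langle\cdot\rangle$ for expectation under $\pi_N$.

### 3.1 Robustness of the mean

Let $\mathcal Y$ be the set of non-terminal complexes. Let $\mathcal T$ be the span of the vectors of the reactions out of terminal complexes. Define
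$$\zeta_y=\sum_{y\to y'}k_{y\to y'}(y'-y),\qquad k_y=\sum_{y\to y'}k_{y\to y'},$$
$$P_0=\{z\in P:z_S=0\},\qquad P_\dagger=\{z\in P:z^y=0\text{ for all }y\in\mathcal Y\}.$$
We say that the system has *negative feedback* if $P_0\neq\emptyset$ and
$$\big(P_0+\operatorname{cone}\{\zeta_y:y\in\mathcal Y\setminus\{y_0\}\}+\mathcal T\big)\cap P_\dagger=\emptyset. \tag{3}$$
The proof in [2] reaches extinction by switching off $y_0+nS$. Condition (3) says that extinction is not reached by switching off $y_0$, which is what an excess of $S$ does. Since $P_\dagger$ is a union of faces of $P$, the condition can be checked by linear programming.

**Theorem 2.** *Consider a Shinar–Feinberg system with negative feedback. There is $c>0$ such that, for large $N$ and all non-terminal complexes $y,y'$,*
$$\theta_N\le e^{-cN},\qquad \frac{\langle (x)_{y'}\rangle}{\langle (x)_{y}\rangle}=\bar c^{\,y'-y}+O(e^{-cN}). \tag{4}$$
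*In particular, $\langle (x)_{y_0+nS}\rangle/\langle (x)_{y_0}\rangle=q^n+O(e^{-cN})$.*

For example, suppose that the two complexes are $E$ and $E+S$. Then the mean number of $S$ molecules present when a reaction out of $E$ occurs is $q$, up to an exponentially small error. No bound on the molecularity and no stability is assumed.

### 3.2 The limiting distribution

Call a Shinar–Feinberg system *bimolecular* if every source complex is non-terminal and contains at most two molecules. Its distinguished complexes are then a single species $E$ and $E+S$.

We describe the dynamics at high abundance by measuring time in units of $N$ reactions. A *fluid solution* is a Lipschitz path $z$ in $P$, together with measurable functions $\psi_y\ge0$ for $y\in\mathcal Y$, such that almost everywhere
$$\dot z=\sum_y\psi_y\zeta_y,\qquad \sum_yk_y\psi_y=1, \tag{5}$$
and, for all $y,y'\in\mathcal Y$,
$$z^{(y'-y)^+}\psi_y=\begin{cases}z^{(y-y')^+}\psi_{y'}&\text{if }|y|=|y'|,\\ 0&\text{if }|y|<|y'|.\end{cases} \tag{6}$$
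Here $|y|=\sum_iy_i$, and positive parts are taken coordinatewise. The relations (6) say that reactions of equal order compete by mass action, and that reactions of higher order take priority when their extra reactants are plentiful.

The system is *stable at high abundance* if there is $z^*\in P$ with $z_E^*>0$ such that the constant path $z^*$ is the one and only fluid solution on $(-\infty,0]$. This is a deterministic global stability property.

A species $j$ is then *abundant* if $z_j^*>0$. A species $i$ is a *precursor* of $i'$ if $i'$ appears in the product of a reaction out of $i+j$ with $j$ abundant. Let $R$ consist of $S$, its precursors, their precursors, and so on.

**Theorem 3.** *Consider a bimolecular Shinar–Feinberg system that is stable at high abundance. Suppose that every bimolecular reaction whose product contains a species of $R$ has an abundant reactant. Then:*

1. *The estimates (4) hold.*
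2. *The law of $x_S$ under $\pi_N$ converges to a compound Poisson law with mean $q$.*
3. *The limit is Poisson if and only if no product complex contains two or more molecules from $R$, counted with multiplicity. Otherwise its variance exceeds $q$.*

In enzyme mechanisms, $S$ is typically released only by unimolecular reactions. Then $R=\{S\}$, and the non-degeneracy hypothesis on bimolecular reactions is vacuous.

To illustrate, in both (1) and (2) we have $\dot z_A=-1$ whenever $z_A>0$. Hence $z_A\equiv0$ along any fluid solution on $(-\infty,0]$, and (1) is stable. For (2) it follows that
$$\dot z_C=\frac23\,\frac{k_2z_B-k_3z_C}{k_2z_B+k_3z_C},\qquad 2z_B+3z_C=\text{constant},$$
so (2) is stable as well. In both cases $R=\{A\}$, and formula (15) below gives the limits described in Section 2.

## 4 The EnvZ/OmpR and IDHKP-IDH systems

With the ADP and ATP levels absorbed into $k_2$ and $k_3$, the EnvZ/OmpR model of [1, 2] is
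$$\begin{gathered}XD\underset{k_2}{\overset{k_1}{\rightleftarrows}}X\underset{k_4}{\overset{k_3}{\rightleftarrows}}XT\xrightarrow{k_5}X_p,\qquad
X_p+Y\underset{k_7}{\overset{k_6}{\rightleftarrows}}X_pY\xrightarrow{k_8}X+Y_p,\\
XD+Y_p\underset{k_{10}}{\overset{k_9}{\rightleftarrows}}XDY_p\xrightarrow{k_{11}}XD+Y.\end{gathered} \tag{7}$$
It has ACR in $Y_p$, with
$$q=\frac{k_1k_3k_5(k_{10}+k_{11})}{k_2(k_4+k_5)k_9k_{11}}.$$
Writing $K$ for the enzyme, the IDHKP-IDH model of [1] is
$$K+I_p\underset{k_2}{\overset{k_1}{\rightleftarrows}}KI_p\xrightarrow{k_3}K+I,\qquad KI_p+I\underset{k_5}{\overset{k_4}{\rightleftarrows}}KI_pI\xrightarrow{k_6}KI_p+I_p. \tag{8}$$
It has ACR in $I$, with $q=k_3(k_5+k_6)/(k_4k_6)$.

In both models, let the total amount of enzyme ($X$ or $K$) be $N$. Let the total amount of substrate ($Y$ or $I$), divided by $N$, tend to $r\in(0,\infty)$.

**Theorem 4.** *Let the rate constants be arbitrary.*

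1. *For (7), the estimates (4) hold for every $r$. If*
$$r>1+\frac{k_3k_5}{k_2(k_4+k_5)}, \tag{9}$$
*then the quasi-stationary law of $Y_p$ is within $O(N^{-1/2})$ of $\mathrm{Poisson}(q)$ in total variation.*
2. *For (8) and every $r$, the estimates (4) hold and the quasi-stationary law of $I$ converges to $\mathrm{Poisson}(q)$.*

For the parameters of [2], the right side of (9) is $7/6$, while $r=35$ and $q=25$. Theorem 4 therefore proves the conjecture made there.

Now replace the reaction $X_pY\to X+Y_p$ in (7) by
$$X_pY\xrightarrow{k_8}XT+Y_p. \tag{10}$$
The network still has ten complexes, three linkage classes, rank six, and positive equilibria. It is again a bimolecular Shinar–Feinberg system, and it releases $Y_p$ one molecule at a time.

**Theorem 5.** *The modified network satisfies (4) for all rate constants and all $r$. However, there are rate constants such that, for every sufficiently large $r$,*
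$$\liminf_{N\to\infty}\ \langle x_{Y_p}\rangle/N>0.$$
*In particular, no subsequence of the quasi-stationary laws of $Y_p$ is tight.*

The cause is an oscillatory instability at high abundance. There is no conflict with (4), because $XD$ is nearly absent whenever $Y_p$ is large.

## 5 Discussion

Under negative feedback, the algebraic relation behind ACR passes to the QSD with exponential accuracy, whatever the dynamics. The Poisson law needs more. It can fail through production in bursts, as in (2), or through instability, as in (10). Two questions raised in [2], on the stability of robust equilibria and on the Poisson limit, are thus closely linked.

Some cases remain open. We have not determined the limiting law for EnvZ/OmpR when (9) fails. Theorem 3 does not cover robust species supplied by reactions between two non-abundant molecules. Finally, we use stability at high abundance as a sufficient condition and do not claim that it is necessary.

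---

# Supporting Material

## A Background and preliminary results

Let $L$ be the generator and $\lambda(x)$ the total propensity. Put $\Lambda_N=\max_{\Gamma_N}\lambda$, and let $k_{\min}$ be the smallest rate constant. Positive constants $c,C$ may change from line to line, and $N$ is always large.

The polytope $P$ is compact, and it is the set of limits of points of $\Gamma_N/N$. Both $|\Gamma_N|$ and $\Lambda_N$ grow at most polynomially. The vector $\pi_NL$ equals $-\theta_N\pi_N$ on the non-absorbed states and has total mass $\theta_N$ on the absorbed ones. Hence, for every $f$,
$$|\langle Lf\rangle|\le2\theta_N\max_{\Gamma_N}|f|. \tag{11}$$
Where the denominator is positive, put
$$p_y(x)=\frac{(x)_y}{\sum_{y'\in\mathcal Y}k_{y'}(x)_{y'}},\qquad y\in\mathcal Y.$$

### A.1 Consequences of deficiency one

The first lemma restates the kernel computation of [1]. Its dual form gives the linear integrators of Cappelletti, Gupta and Khammash [10].

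**Lemma 1.** *For all $\psi\in\mathbb R^{\mathcal Y}$ and $y,y'\in\mathcal Y$,*
$$\Big|\frac{\psi_y}{\bar c^{\,y}}-\frac{\psi_{y'}}{\bar c^{\,y'}}\Big|\le C\operatorname{dist}\Big(\sum_{v\in\mathcal Y}\psi_v\zeta_v,\ \mathcal T\Big).$$

*Proof.* Consider the linear relations among the vectors $\zeta_y$, where $y$ ranges over all complexes. They are spanned by $(\bar c^{\,y})_y$ and by vectors supported on terminal complexes [1, 2].

The Kirchhoff matrix of a terminal strong linkage class has corank one. Hence the $\zeta_y$ with $y$ terminal span $\mathcal T$. It follows that $\sum_{v\in\mathcal Y}\psi_v\zeta_v\in\mathcal T$ forces $\psi$ to be proportional to $(\bar c^{\,y})_{y\in\mathcal Y}$. The linear functional on the left therefore factors through $\psi\mapsto\sum_v\psi_v\zeta_v\bmod\mathcal T$. ∎

**Lemma 2.** *Let $K_N$ be a non-empty set of non-absorbed states. Suppose that, from every state of $K_N$, the chain is in $K_N$ after some positive number of jumps with probability at least $1-e^{-cN}$. Then (4) holds.*

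*Proof.* Let $h(x)$ be the probability of ever visiting $K_N$ from $x$. Then $h$ vanishes on absorbed states and $Lh\ge-\Lambda_Ne^{-cN}h$. The Perron–Frobenius theorem gives $\theta_N\le\Lambda_Ne^{-cN}$.

Apply (11) to the coordinate functions and use Lemma 1. The numbers $\langle(x)_y\rangle/\bar c^{\,y}$, $y\in\mathcal Y$, then agree up to $O(N\theta_N)$. It remains to show that one of them is at least $N^{-C}$.

The set of non-absorbed states in $\mathbb Z^m_{\ge0}$ is upward closed. By Dickson's lemma it has finitely many minimal elements. So from any non-absorbed state, a bounded number of reactions leads to a state where $(x)_y\ge1$ for some $y\in\mathcal Y$.

Along each step $x\to x'$ of such a path, the eigenvector equation gives $\Lambda_N\pi_N(x')\ge k_{\min}\pi_N(x)$. Starting at a state with $\pi_N(x)\ge1/|\Gamma_N|$ gives the required bound. ∎

### A.2 The jump chain and its fluid limit

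In this subsection the system is bimolecular. Let $Z_0,Z_1,\dots$ be the jump chain, kept constant after the step $J$ at which it is absorbed.

Fluid models as a test of stability come from queueing theory [11]. Differential inclusion limits for discontinuous drifts appear in [12], and averaging results for phosphorylation networks in [13]. Counting jumps is useful here because the dynamics then does not slow down near extinction.

Put $\mu_N=\lambda\pi_N/\langle\lambda\rangle$. The measures $\mu_N$ and $\pi_N$ agree up to a factor $CN^2$. One jump multiplies the mass of $\mu_N$ at a non-absorbed state $x$ by $1-\theta_N/\lambda(x)$. Consequently, if $Z_0$ has law $\mu_N$, then
$$d_{TV}(\text{law of }Z_M,\ \mu_N)\le M\theta_N/k_{\min}. \tag{12}$$

Fluid solutions are uniformly Lipschitz. Since (5) and (6) are linear in $\psi$, taking weak-$*$ limits of $\psi$ shows that locally uniform limits of fluid solutions are fluid solutions. Applying Lemma 1 to $\int_{s_1}^{s_2}\psi$ gives
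$$\int_{s_1}^{s_2}\psi_y\ \ge\ c(s_2-s_1)-C\qquad\text{for every }y\in\mathcal Y. \tag{13}$$

**Lemma 3.** *Fix $T,\epsilon>0$ and let $n^*=J\wedge\lfloor TN\rfloor$. From every initial state in $\Gamma_N$, the following holds with probability at least $1-e^{-cN}$. There is a fluid solution on an interval $[0,T']$, with $|T'-n^*/N|\le\epsilon$, such that*
$$|Z_n/N-z((n/N)\wedge T')|\le\epsilon\qquad\text{for all }n\le n^*.$$

*Proof.* The process
$$Z_n-Z_0-\sum_{j<n}\sum_yp_y(Z_j)\zeta_y,$$
stopped at $n^*$, is a martingale with bounded increments. For each $\delta>0$, Azuma's inequality bounds its maximum by $\delta N$ outside an event of probability $e^{-c(\delta)N}$. We claim that, for some $\delta$ and all large $N$, this bound implies the conclusion.

Otherwise there are paths violating the conclusion with $N\to\infty$ and $\delta\to0$. Along a subsequence, $n^*/N$ converges, the rescaled paths converge uniformly to a path $z$ in $P$, and $p_y(Z_{\lfloor Ns\rfloor})$ converges weak-$*$ to some $\psi_y$. The limits satisfy (5).

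To obtain (6), use the polynomial identity
$$(x)_y\,(x-y)_{(y'-y)^+}=(x)_{y'}\,(x-y')_{(y-y')^+},$$
both sides of which equal $(x)_{y\vee y'}$. Divide by $\lambda(x)N^{|(y'-y)^+|}$ and pass to the limit. Thus $z$ is a fluid solution, which is a contradiction. ∎

The proof uses only that the sets $\Gamma_N/N$ are bounded and accumulate in $P$.

## B Proofs of the main results

### B.1 Proof of Theorem 2

Let $\mathcal C=\operatorname{cone}\{\zeta_y:y\in\mathcal Y\setminus\{y_0\}\}+\mathcal T$, a closed cone. By (3) and compactness, there is $\delta>0$ with the following property for large $N$:

$(*)$ If $x,x'\in\Gamma_N$, $x_S\le\delta N$ and $\operatorname{dist}(x'-x,\mathcal C)\le2\delta N$, then $x'$ is not absorbed.

The set $K_N=\{x\in\Gamma_N:x_S\le\delta N\}$ is non-empty, and by $(*)$ it contains no absorbed state.

Start at $x\in K_N$ and make one jump. Then stop as soon as the chain is in $K_N$, is absorbed, or has performed $\lfloor TN\rfloor$ further reactions out of non-terminal complexes. By Theorem 1, one of these happens almost surely.

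Let $x'$ be the final state. Let $x^1,\dots,x^M\notin K_N$ be the states at which those further reactions occurred, and put $\psi_y=\sum_jp_y(x^j)$. Given the past, and given that a non-terminal reaction occurs at $x^j$, its mean reaction vector is $\sum_yp_y(x^j)\zeta_y$. By Azuma's inequality, with probability at least $1-e^{-cN}$,
$$\operatorname{dist}\Big(x'-x-\sum_y\psi_y\zeta_y,\ \mathcal T\Big)\le\delta N.$$
We work on this event.

Outside $K_N$, comparing $y_0$ with $y_0+nS$ gives $p_{y_0}\le C/N$. Thus $\psi_{y_0}\le CT$, and $(*)$ shows that $x'$ is not absorbed.

Since $|x'-x|\le CN$, Lemma 1 also gives
$$M=\sum_yk_y\psi_y\le C_1(N+T),$$
where $C_1$ does not depend on $T$. Taking $T=C_1+1$ excludes $M=\lfloor TN\rfloor$. Hence $x'\in K_N$, and Lemma 2 applies. ∎

### B.2 Proof of Theorem 3

**Step 1: survival and concentration.** Stability implies two facts for every $\epsilon>0$.

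(a) There is $T$ such that every fluid solution is within $\epsilon$ of $z^*$ at all times at least $T$ after its start.

(b) There is $\delta\in(0,\epsilon]$ such that solutions starting within $\delta$ of $z^*$ stay within $\epsilon$ of it.

If (a) failed, translates of solutions would converge to a solution on $(-\infty,0]$ with $z(0)\ne z^*$. If (b) failed, then by (a) a limit of solutions would leave $z^*$ in bounded time. Preceding that limit by the constant path gives the same contradiction.

Take $\epsilon<z_E^*/3$ in (b), and let $K_N=\{x:|x/N-z^*|\le\delta/2\}$. Apply (a) and Lemma 3, both with accuracy $\delta/4$. For a suitable $T$, with probability at least $1-e^{-cN}$, a chain started in $K_N$ keeps $x_E>0$ and is in $K_N$ after $\lfloor TN\rfloor$ jumps. Lemma 2 proves part 1.

Now fix any $\epsilon>0$ and take $T$ large. By (a) and Lemma 3, from every initial state, the probability that $Z_{\lfloor TN\rfloor}$ is non-absorbed and farther than $\epsilon N$ from $Nz^*$ is exponentially small. By (12),
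$$\pi_N(|x/N-z^*|>\epsilon)\le e^{-cN}. \tag{14}$$

Suppose that $i+j$ is a source complex with $j$ abundant. Then (4) gives $\langle x_ix_j\rangle\le C\langle x_E\rangle\le CN$, and (14) gives $\langle x_i\rangle\le C$. In particular, the laws of $x_R=(x_i)_{i\in R}$ are tight.

**Step 2: the structure at $z^*$.** By Lemma 1, the vector $\psi^*$ of the constant solution is a positive multiple of $(\bar c^{\,y})_y$. Put $\rho=\psi^*_E/z_E^*$.

Apply (6) with $y=E$. Every unimolecular source $j$ is then abundant, with $\psi_j^*=\rho z_j^*$. No bimolecular source consists of two abundant molecules.

Each $i\in R$ forms a source with some abundant species $j_0$, so $i$ is not abundant. Applying (6) to $i+j_0$ and any other source $i+j$ shows that $j$ is abundant, and that
$$\psi^*_{i+j}=\rho\,m_iz_j^*$$
for a number $m_i>0$ independent of $j$. In particular, $m_S=\psi^*_{E+S}/\psi_E^*=q$.

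Together with the hypothesis of the theorem, this shows that every reaction involving a species of $R$ has source $j$ or $i+j$, with $j$ abundant and $i\in R$.

Consider the following branching process with immigration, with type set $R$.

- Each reaction $j\to y'$ introduces the batch $y'_R$ at rate $k_{j\to y'}z_j^*$.
- Each reaction $i+j\to y'$ replaces a molecule of type $i$ by $y'_R$, at rate $k_{i+j\to y'}z_j^*$ per molecule.

Let $\mathcal G$ be its generator. For finitely supported $f$,
$$N^{-1}Lf(x_R)=\mathcal Gf(x_R)+O(|x/N-z^*|).$$
By (11) and (14), every limit point $\nu$ of the laws of $x_R$ satisfies $\nu\mathcal G=0$. Such a probability vector is subinvariant for the minimal process. The process has linear rates and does not explode, so $\nu$ is stationary.

**Step 3: the branching process is subcritical.** We first show that every type can appear when the process starts empty. Suppose that the set $R_0$ of types that cannot appear is non-empty. Every reaction whose product meets $R_0$ has a reactant in $R_0$.

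Start the original chain at $\lfloor Nz^*\rfloor$. It never contains a molecule of $R_0$, so some source complex never reacts. By (b) and Lemma 3, for each $T$ we have $n^*=\lfloor TN\rfloor$ with probability tending to one.

On the other hand, the vector $\psi_y=\mathbb E\sum_{n<n^*}p_y(Z_n)$ has a zero coordinate, and
$$\sum_y\psi_y\zeta_y=\mathbb E(Z_{n^*}-Z_0)=O(N).$$
Lemma 1 gives $\mathbb En^*=\sum_yk_y\psi_y\le CN$, with $C$ independent of $T$. This is a contradiction for large $T$.

The mean of the branching process solves $\dot v=Bv+\beta$, where $\beta\ge0$ and $B$ is non-negative off the diagonal. The $R$-coordinates of $\sum_y\psi_y^*\zeta_y=0$ read $Bm+\beta=0$. Since every type can appear,
$$m-e^{B}m=\int_0^1e^{tB}\beta\,dt>0$$
in every coordinate. The non-negative matrix $e^B$ therefore has spectral radius less than one. Every family dies out, the stationary law is unique, and its mean is $m$.

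**Step 4: the limit.** The stationary population is the superposition of the families descended from a Poisson stream of batches on $(-\infty,0]$. Its $S$-coordinate has the law of $\sum_{n\ge1}n\Pi_n$, where the $\Pi_n$ are independent Poisson variables with means
$$a_n=\sum_{j\to y'}k_{j\to y'}z_j^*\int_0^\infty\mathbb P\big(\text{the family of }y'_R\text{ contains }n\text{ copies of }S\text{ at age }t\big)\,dt. \tag{15}$$
Its mean is $\sum_nna_n=m_S=q$, and its variance is $\sum_nn^2a_n$. This proves part 2.

If no product complex contains two molecules from $R$, a family never has more than one member. Then $a_n=0$ for $n\ge2$, and the limit is Poisson.

Otherwise, by Step 3, a family has two members at some time with positive probability. By the definition of $R$, each of them can give rise to an $S$. Hence $a_n>0$ for some $n\ge2$, and the variance exceeds the mean. ∎

## C Proofs for the biological systems

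### C.1 Reduction of the EnvZ/OmpR systems

We treat (7) and its modification together, writing $\chi=1$ for (7) and $\chi=0$ for (10).

**Negative feedback.** The set $P_0$ is non-empty. The set $P_\dagger$ is the single point $z^\dagger$ with $z_{X_p}=1$ and $z_{Y_p}=r$. Suppose that $z^\dagger=z+\sum_y\psi_y\zeta_y$ with $z\in P$, $\psi\ge0$ and $\psi_{XD}=0$.

- The balance for $z_{XD}+z_{XDY_p}$ gives $z_{XDY_p}=\psi_X=0$.
- The balances for $z_X$, and then $z_{XT}$, give $\psi_{XT}=\psi_{X_pY}=0$.
- The balance for $z_Y+z_{X_pY}$ gives $z_Y=z_{X_pY}=0$.

Thus $z_{Y_p}=r$, so $z\notin P_0$. Theorem 2 yields (4) for both networks, for all rate constants and all $r$.

**Slow variables.** The quantities
$$u_1=z_X,\qquad u_2=z_{XT},\qquad u_3=z_{X_p}+z_{X_pY},\qquad \sigma=z_{XD}-z_{Y_p}$$
are unchanged by the two binding reactions. Put $\Theta=(u_1,u_2,u_3,\sigma)$, $U=u_1+u_2+u_3$ and $V=z_{Y_p}+z_{XDY_p}$. Define
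$$\eta=\frac{k_3k_5}{k_2(k_4+\chi k_5)},\qquad
\ell=V+u_3+\frac{k_5}{k_4+\chi k_5}\big(u_2+(1-\chi)u_3\big)+\eta U.$$
Along fluid solutions,
$$\dot\ell=\eta k_1\psi_{XD}-k_{11}\psi_{XDY_p}.$$
If $z_{Y_p}=0$, then $V\le1-U$, and so
$$\ell\le r_0:=1+\eta+(1-\chi)k_5/k_4.$$
Thus $\ell>r_0$ implies $z_{Y_p}>0$, hence $\psi_{XD}=0$ and $\dot\ell\le0$. By (13), every solution satisfies $\ell\le r_0$ after a uniformly bounded time.

From now on assume $r>r_0$. For $\chi=1$ this is condition (9).

Where $\ell<r$, we have $z_Y\ge r-\ell>0$. If $z_{X_p}>0$, then (6) gives $\psi_j=0$ for all unimolecular sources $j$. If $z_{X_p}=0$, then the coordinates of those sources sum to one. In either case $\psi_j=\rho z_j$ for a common bounded function $\rho\ge\psi_{XD}$.

Moreover, $\rho>0$ forces $z_{X_p}=0$ and $z_{XD}z_{Y_p}=0$, so that $z_{XD}=\sigma^+$. In the time $t=\int\rho$, the vector $\Theta$ therefore solves the Lipschitz system
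$$\begin{aligned}
u_1'&=k_1\sigma^+-(k_2+k_3)u_1+k_4u_2+\chi k_8u_3,\\
u_2'&=k_3u_1-(k_4+k_5)u_2+(1-\chi)k_8u_3,\\
u_3'&=k_5u_2-k_8u_3,\\
\sigma'&=k_2u_1-k_1\sigma^+-k_8u_3+k_{11}(1-U-\sigma^+).
\end{aligned} \tag{16}$$
By (13), $t$ grows at least linearly with fluid time.

System (16) has a positive equilibrium $\Theta^*$, determined by
$$k_1\sigma=k_2u_1,\qquad k_3u_1=(k_4+\chi k_5)u_2,\qquad k_5u_2=k_8u_3=k_{11}(1-U-\sigma).$$
Let $z^*\in P$ be the corresponding point with $z_{X_p}=z_{Y_p}=0$. Its other coordinates are positive. It is a constant fluid solution, with $\psi^*$ proportional to $(\bar c^{\,y})_y$.

**A moment bound.** Let $A$ be the linearization of (16) at $\Theta^*$. For $x\in\Gamma_N$, put
$$\xi=\Theta(x/N)-\Theta^*,\qquad \omega=(x_{X_p}+x_{Y_p})/N.$$
Then $L\xi=A\xi+O(\omega)$. Only unimolecular reactions change $\xi$, and their total rate is $O(N)$.

Suppose that $A$ has no eigenvalue on the imaginary axis. Then there is a quadratic form $F$ with $\nabla F(\xi)\cdot A\xi\ge|\xi|^2$. Since $\omega$ is bounded,
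$$LF(\xi)\ge\tfrac12|\xi|^2-C\omega-C/N.$$
By (11),
$$\langle|\xi|^2\rangle\le C\big(\langle\omega\rangle+1/N\big). \tag{17}$$

### C.2 Proof of Theorem 4, part 1

The Lyapunov function below is of Lur'e–Postnikov type, as in the Popov criterion [14].

**Lemma 4.** *For $\chi=1$, the only bounded solution of (16) on $(-\infty,0]$ is $\Theta^*$.*

*Proof.* Let $a,b,u$ be the deviations of $u_1,u_2,u_3$ from equilibrium. Put
$$e=\sigma^+-\sigma^*,\qquad w=a+b+u,\qquad \alpha=k_4+k_5,\qquad n=w'+k_8u=a'+b'+k_5b.$$
Then (16) becomes
$$w'=k_1e-k_2a,\qquad b'=k_3a-\alpha b,\qquad u'=k_5b-k_8u, \tag{18}$$
together with $\sigma'=-(n+k_{11}w)-k_{11}e$.

Write $f\simeq g$ if $f-g$ is the time derivative of a quadratic form in $(a,b,u)$. From (18),
$$k_3a'b'\simeq\alpha b'^2,\qquad k_3a'b\simeq-b'^2,\qquad k_5^2b^2\simeq u'^2+k_8^2u^2,\qquad k_5bu\simeq k_8u^2.$$
It follows that
$$\begin{aligned}
2w'n&=w'^2+n^2-k_8^2u^2\simeq w'^2+a'^2+(1+2k_4/k_3)b'^2+u'^2,\\
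k_3an&\simeq b'^2+\alpha k_5b^2,\\
k_3a(b+u)&\simeq k_4b^2+(k_8+\alpha)k_8u^2/k_5.
\end{aligned}$$
All three right sides are non-negative. Also,
$$k_1e(n+k_{11}w)=w'n+k_2an+k_{11}ww'+k_2k_{11}aw.$$
Hence there is a quadratic form $Q(a,b,u)$ with
$$Q'\le k_1e(n+k_{11}w).$$

This inequality uses only (18), so it holds for any input $e$. When $e\equiv0$, system (18) is an irreducible compartmental system with a leak, and its solutions tend to zero. Since $Q$ is non-increasing along them, $Q\ge0$.

Now define
$$W=Q+k_1\int_{\sigma^*}^{\sigma}(s^+-\sigma^*)\,ds\ \ge0.$$
Along (16), $W'\le-k_1k_{11}e^2$.

For a bounded solution on $(-\infty,0]$, the function $e$ is therefore square integrable. It is also Lipschitz, so $e\to0$ as $t\to-\infty$. Since (18) is a stable linear system with input $e$, also $(a,b,u)\to0$. Thus $W(-\infty)=0$. As $W$ is non-negative and non-increasing, $W\equiv0$. Hence $e\equiv0$ and $(a,b,u)\equiv0$. ∎

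By Section C.1 and Lemma 4, every fluid solution on $(-\infty,0]$ has $\Theta\equiv\Theta^*$. Wherever $z_{X_p}+z_{Y_p}>0$, we then have $\rho=0$, so only bindings occur and this sum is non-increasing. If the sum were positive at some time, $\psi_{XD}$ would vanish at all earlier times, contradicting (13). So $z\equiv z^*$, and (7) is stable at high abundance. Theorem 3, with $R=\{Y_p\}$, gives the Poisson limit.

It remains to prove the rate. An eigenvalue of $A$ with non-negative real part would produce a small non-constant solution on $(-\infty,0]$, contradicting Lemma 4. Step 1 of Section B.2 gives $\langle\omega\rangle=O(1/N)$. So (17) gives $\langle|\xi|\rangle=O(N^{-1/2})$.

For any $H\subset\mathbb Z_{\ge0}$, the Stein equation
$$qg(n+1)-ng(n)=\mathbf 1_H(n)-\mathrm{Poisson}(q)(H)$$
has a solution with $|g|\le1$ [15, Lemma 1.1.1]. Consequently $n|g(n)|\le q+1$. For $f(n)=g(1)+\dots+g(n)$,
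$$\begin{aligned}
N^{-1}Lf(x_{Y_p})&=\frac{k_8x_{X_pY}+k_{10}x_{XDY_p}}N\,g(x_{Y_p}+1)-\frac{k_9x_{XD}}N\,x_{Y_p}g(x_{Y_p})\\
&=k_9\sigma^*\big(\mathbf 1_H(x_{Y_p})-\mathrm{Poisson}(q)(H)\big)+O(|\xi|+\omega),
\end{aligned}$$
uniformly in $H$. Taking expectations and using (11) completes the proof. ∎

### C.3 Proof of Theorem 4, part 2

Use the subscripts $1$ and $2$ for $KI_p$ and $KI_pI$. Put $V=z_I+z_2$ and $h=\min(1,r-V)$. Then
$$\dot V=k_3\psi_1-k_6\psi_2,\qquad z_1+z_2\le h,\qquad z_2\le V.$$
Call $z$ *saturated* if $z_Kz_{I_p}=z_1z_I=0$. Equivalently, $z_1+z_2=h$ and $z_2=\min(h,V)$.

By (6), $\psi_1=\psi_2=0$ at unsaturated points. At saturated points with $V<r$, the pair $(\psi_1,\psi_2)$ is proportional to $(z_1,z_2)$. The only point with $V=r$ has $z_I>0$, hence $\psi_1=0$. A solution spends zero time there, since $\dot z=0$ would force $\psi>0$ by Lemma 1.

Thus, almost everywhere and for some $\rho\ge0$,
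$$\psi_1=\rho(h-V)^+,\qquad \dot V=\rho f(V),\qquad f(V)=k_3(h-V)^+-k_6\min(h,V).$$
On $[0,r)$ the function $f$ has the sign of $V^*-V$, where $V^*$ is the unique root of $(k_3+k_6)V=k_3h$. The saturated point $z^*$ with $V=V^*$ is a constant fluid solution, and $z_1^*>0$.

Consider a solution on $(-\infty,0]$, and suppose that $V(s_0)\ne V^*$. Then $V$ is monotone and bounded away from $V^*$ on $(-\infty,s_0]$. There $\psi_1\le C|\dot V|$, so $\psi_1$ is integrable, contradicting (13). Hence $V\equiv V^*$.

The quantity $z_1+2z_2$ is now maximal exactly at $z^*$, and it is non-decreasing elsewhere. If $z(s_0)\ne z^*$, the solution would be unsaturated at all earlier times, again contradicting (13). So (8) is stable at high abundance, and Theorem 3 applies with $R=\{I\}$. ∎

### C.4 Proof of Theorem 5

The estimates (4) were proved in Section C.1. Let $\chi=0$, and take
$$k_1=\varepsilon,\qquad k_2=k_4=k_{11}=\varepsilon^2,\qquad k_3=1,\qquad k_5=k_8=2,$$
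with $\varepsilon>0$ small. The other rate constants are arbitrary. Fix $r>r_1>r_0$.

**Step 1: the equilibrium is unstable.** Up to errors $O(\varepsilon^2)$ in its coefficients, the characteristic polynomial of $A$ is
$$s(s+\varepsilon)(s+1)(s+4)+4\varepsilon.$$
Two of its roots are $-1-4\varepsilon/3+O(\varepsilon^2)$ and $-4+\varepsilon/12+O(\varepsilon^2)$. The other two have sum $\varepsilon/4+O(\varepsilon^2)$ and product $\varepsilon+O(\varepsilon^2)$. They form a complex pair with positive real part.

**Step 2: a trapping region avoids the equilibrium.** In the coordinate $\xi=\Theta-\Theta^*$, the vector field (16) is $A_0\xi+O(\varepsilon|\xi|)$ on all of $\mathbb R^4$. Here $A_0$ has eigenvalues $0,0,-1,-4$.

Split $\xi=\xi_c+\xi_s$ along the generalized kernel and the stable plane of $A_0$. Choose inner products with
$$\xi_c\cdot A_0\xi_c\ge-\tfrac12|\xi_c|^2,\qquad \xi_s\cdot A_0\xi_s\le-|\xi_s|^2.$$
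Let $\mathcal K=\{|\xi_s|\le|\xi_c|\}$. For small $\varepsilon$, and away from the origin:

- the flow crosses the boundary of $\mathcal K$ strictly inward;
- the unstable plane of $A$ lies in the interior of $\mathcal K$;
- the stable plane of $A$ lies outside $\mathcal K$.

Let $h(\xi)$ be the modulus of the complex unstable eigencoordinate of $A$. It is comparable to $|\xi|$ on $\mathcal K$, and it grows exponentially near the origin, where (16) is linear. For small $h_0>0$, the flow therefore maps
$$G=\mathcal K\cap\{h\ge h_0\}$$
into its interior at all positive times. Every sufficiently small $\xi$ off the stable plane of $A$ enters the interior of $G$, because its stable component is still small when $h$ reaches $2h_0$.

The reaction $XD\to X$ moves $\Theta$ in the direction $v=(1,0,0,-1)$. The functional $U$ vanishes on the stable plane of $A_0$, while $U(v)=1$. So for small $\varepsilon$, the vector $v$ is not in the stable plane of $A$.

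**Step 3: little probability flows into the trapping region.** Let
$$G_N=\{x\in\Gamma_N:\ \xi\in G,\ \ell(x/N)\le r_1\}.$$
Apply Lemma 3 with high accuracy and a large fixed $T$, and put $M=\lfloor TN\rfloor$.

A fluid solution approximating a chain started in $G_N$ keeps $\ell<r$. It therefore stays away from $z^\dagger$, where $\ell\ge r+1$, and it follows (16). It ends with $\ell\le r_0$ and with $\xi$ in a fixed compact subset of the interior of $G$. So there is $c_0>0$ such that
$$\mathbb P_x(Z_M\notin G_N)\le e^{-c_0N}\quad\text{for }x\in G_N,\qquad M\theta_N/k_{\min}\le e^{-c_0N}.$$
Iterating and using (12), we obtain for every $j\ge1$
$$\sum_{x\notin G_N}\mu_N(x)\,\mathbb P_x(Z_{jM}\in G_N)\le2je^{-c_0N}. \tag{19}$$

**Step 4: conclusion.** Suppose that $\langle x_{Y_p}\rangle/N\to0$ along a subsequence. By (4), both $\langle x_{X_p}x_Y\rangle$ and $\langle x_{XD}x_{Y_p}\rangle$ are $O(N)$. Since
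$$x_Y\ge(r-1-o(1))N-x_{Y_p},$$
it follows that $\langle\omega\rangle\to0$. By (17), $x/N\to z^*$ in probability. The same two moment bounds then make $x_{X_p}+x_{Y_p}$ tight.

Hence there are sets $B_N$ with $\pi_N(B_N)\ge1/2$ on which $x/N\to z^*$ uniformly and $x_{X_p}+x_{Y_p}\le C$. They are disjoint from $G_N$, and $\mu_N(B_N)\ge cN^{-2}$.

Let $0<\gamma<\sigma^*/2$. From $B_N$, the first $\lfloor\gamma N\rfloor$ reactions are all $XD\to X$ with probability at least $p^{\gamma N}$, where $p>0$ does not depend on $\gamma$. Indeed, along this path that reaction has propensity at least $cN$, and the total propensity is $O(N)$.

Choose $\gamma$ so small that $p^\gamma>e^{-c_0/2}$ and the trajectory of (16) from $\xi=\gamma v$ enters the interior of $G$. After the forced reactions, the rescaled state tends to a point with $\xi=\gamma v$ and $\ell\le r_0$. By Lemma 3, for a large fixed $j$, the chain is then in $G_N$ at step $jM$ with probability tending to one.

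The left side of (19) is thus at least $cN^{-2}e^{-c_0N/2}$, which is a contradiction. So $\liminf_N\langle x_{Y_p}\rangle/N>0$. Since $x_{Y_p}/N$ is bounded, no subsequence of the laws of $x_{Y_p}$ is tight. ∎
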